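\documentclass[a4paper,12pt]{amsart}

\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb,natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{^\mathsf{T}}
\DeclareMathOperator{\supp}{supp}

\title[Characterization by halfspace depth is undecidable]{It is undecidable whether halfspace depth characterizes a distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
No algorithm can tell whether a finite mixture of uniform distributions on rational line segments is characterized by its halfspace depth. The distributions that share one depth function can form any metrizable compact convex set. We also give a necessary and sufficient condition for the depth contours to determine a distribution, and show that a typical distribution satisfies it.
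\end{abstract}

\maketitle

The halfspace depth of \citet{Tukey1975} assigns to a point $x\in\R^d$ and a finite Borel measure $\mu$ the number
\[ D(x;\mu)=\inf\{\mu(G)\colon G \text{ is an open halfspace},\ x\in G\}. \]
Closed halfspaces give the same infimum. The regions $D_\alpha(\mu)=\{x\colon D(x;\mu)\ge\alpha\}$, $\alpha>0$, are compact and convex, and serve as multivariate quantiles; see \citet{DG1992} and \citet{NSW2019}.

Call a probability distribution \emph{characterized} if no other distribution has the same depth at every point. It was long conjectured that all distributions are characterized. Positive results cover finitely supported distributions \citep{SR1999,Koshevoy2002,LN2021}, distributions with smooth depth contours \citep{KZ2010}, and those that possess all Dupin floating bodies \citep{NSW2019}. \citet{Nagy2018} disproved the conjecture with a pair of heavy-tailed laws, and asked for a complete description of the characterized distributions. Further examples and partial reconstruction results are due to \citet{Nagy2020} and \citet{LN2022b}, where the question is again listed as open.

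Our main result is that no such description can be effective, already one step beyond finite support. A distribution is \emph{elementary} if it is a finite mixture, with rational weights, of uniform distributions on segments with rational endpoints; a segment may be a single point. It is \emph{non-degenerate} if it is not concentrated on a hyperplane. We write $\N=\{0,1,\dots\}$.

\begin{theorem}\label{T1}
Let $d\ge2$. From a polynomial $p$ in $M$ variables with integer coefficients one can compute a non-degenerate elementary distribution $P$ in $\R^d$ that is characterized if and only if the set
\[ W_p=\{n_1\colon (n_1,\dots,n_M)\in\N^M,\ p(n_1,\dots,n_M)=0\} \]
is infinite. Hence it is undecidable whether an elementary distribution is characterized.
\end{theorem}

The last claim follows because every recursively enumerable set equals $W_p$ for a polynomial that can be computed from an index of the set \citep{Mat1993}. Deciding whether such a set is infinite is a $\Pi^0_2$-complete problem \citep{Rogers1967}. Thus neither the characterized nor the non-characterized elementary distributions can be listed by an algorithm. One can also compute a planar elementary distribution that is characterized exactly when there are infinitely many twin primes.

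The second result shows how badly uniqueness can fail. Sets of distributions carry the weak topology.

\begin{theorem}\label{T2}
Let $d\ge2$, and let $C$ be a non-empty metrizable compact convex subset of a locally convex space. There is a non-degenerate compactly supported distribution $P$ in $\R^d$ such that the set of all distributions with the same depth as $P$ is affinely homeomorphic to $C$.
\end{theorem}

The third result is a description that is not effective. For non-degenerate $P$ let $\alpha_P>0$ be the supremum of the levels $\alpha$ at which $D_\alpha(P)$ has interior points. Let $\F(P)$ be the set of distributions $Q$ with the same \emph{contours} as $P$, meaning that $D_\alpha(Q)=D_\alpha(P)$ for $0<\alpha<\alpha_P$. The depths of such $P$ and $Q$ can differ only in the innermost region $D_{\alpha_P}(P)$, which is Lebesgue null if $P$ has a positive density. If $\F(P)=\{P\}$, then $P$ is characterized. For the distributions constructed in Theorems~\ref{T1} and~\ref{T2}, having the same contours as $P$ is equivalent to having the same depth.

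An open halfspace $G$ is \emph{tangent} to a convex body $K$ if $G\cap K=\emptyset$ and $\partial G$ is the only supporting hyperplane of $K$ at some point. A pair $(G,c)$, with $G$ an open halfspace, is a \emph{bound} if for some $0<\alpha<\alpha_P$ either
\[ G\text{ is tangent to }D_\alpha(P)\text{ and }c=\alpha,\qquad\text{or}\qquad D_\alpha(P)\not\subset G\text{ and }c=1-\alpha. \]
For a closed set $F\subset\R^d$ put
\[ U(F)=\inf\Big\{b+\sum_{i=1}^n w_ic_i\colon\ b+\sum_{i=1}^n w_i1_{G_i}\ge1_F\text{ on }\R^d\Big\}, \]
where $n\in\N$, $b\in\R$, $w_i\ge0$, and the $(G_i,c_i)$ are bounds. The function $U$ depends only on the contours of $P$.

\begin{theorem}\label{T3}
Let $P$ be non-degenerate.
\begin{enumerate}
\item[(i)] The set $\F(P)$ is convex and compact, and $U(F)=\max_{Q\in\F(P)}Q(F)$ for every closed set $F$.
\item[(ii)] We have $\F(P)=\{P\}$ if and only if $U(H)+U(H')\le1$ for all disjoint closed halfspaces $H$ and $H'$. In that case $P(F)=U(F)$ for every closed set $F$.
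\end{enumerate}
The distributions with $\F(P)=\{P\}$ form a dense $G_\delta$ subset of the space of all distributions in $\R^d$.
\end{theorem}

As in the example of \citet{Nagy2018}, non-uniqueness will come from corners of the depth regions. We first build a measure $\sigma$ such that the depth of $\sigma+\nu$ records exactly four central projections of a small measure $\nu$. We then show that these projections can express any finite system of linear functional inequalities. The boxes used in the second step are the classical switching components of tomography; see \citet{AL2015}, and \citet{DGP2006} for point sources. That step is a continuous relative of the theorem of \citet{DO2006} that every rational polytope is a three-way transportation polytope.

We use three standard facts about a finite measure $\mu$.
\begin{enumerate}
\item[(P1)] A closed halfspace $H$ with $\mu(H)>0$ contains a point of depth at least $\mu(H)/(d+1)$. This is the centerpoint theorem \citep{DG1992}, applied to the restriction of $\mu$ to $H$.
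\item[(P2)] If $\mu$ is concentrated in a closed halfspace with boundary $\Lambda$, then on $\Lambda$ its depth equals the depth of $\mu|_\Lambda$ computed within $\Lambda$. To see this, use halfspaces whose boundaries make a small angle with $\Lambda$.
\item[(P3)] If $G$ is tangent to $D_\alpha(\mu)$, then $\mu(G)\le\alpha$.
\end{enumerate}
Fact (P3) is a case of the inverse ray basis theorem of \citet{LN2022a}. For a direct proof, approach the point of tangency from outside $D_\alpha(\mu)$. The approaching points lie in open halfspaces of mass less than $\alpha$. These miss $D_\alpha(\mu)$, so they converge to $G$, and Fatou's lemma applies. Note also that every point outside a convex body lies in a tangent halfspace, since the points with a unique supporting hyperplane are dense in the boundary.

\medskip

We now construct $\sigma$ in the plane. Fix pairwise non-parallel rational unit vectors $v_0,\dots,v_3$, and let $v_i^\perp$ be $v_i$ rotated by a right angle. For a small rational $\eta>0$ let
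\[ S_i=\{-v_i+\eta t v_i^\perp\colon -1\le t\le1\}. \]
Let $\sigma_i$ consist of an atom of mass $2$ at $v_i$ and of the measure $dt$ on $S_i$, and put $\sigma=\sigma_0+\dots+\sigma_3$. Write $T_i$ for the triangle spanned by $v_i$ and $S_i$, and $\Pi$ for the convex hull of $\supp\sigma$. We use the projective coordinates
\[ s_i(x)=\frac{2\,x\tr v_i^\perp}{\eta(1-x\tr v_i)},\qquad r_i(x)=\frac{1+x\tr v_i}{1-x\tr v_i}. \]
The function $s_i$ is the central projection from $v_i$, and it equals $t$ on $S_i$. Put $m(x)=\max_i|s_i(x)|$, with $m(v_i)=\infty$. For small $\eta$ the set $R=\{x\in\Pi\colon m(x)<1\}$ is the interior of $\bigcap_iT_i$, and lies within distance $O(\eta)$ of the origin. We may therefore fix $\eta$ so that the following hold.
\begin{enumerate}
\item[(a)] For $j\ne i$, both $v_j$ and $S_j$ lie in the strip $|x\tr v_i|<1$.
\item[(b)] On $R$ we have $1/2\le r_i\le2$.
\item[(c)] A line that meets $R$ strictly separates $v_j$ from $S_j$ for all but at most one $j$. A line through $v_i$ and a point of $S_i$ does so for all $j\ne i$.
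\item[(d)] If $x=\theta v_i^\perp$ with $0<|\theta|\le\eta$, then $|s_j(x)|<|s_i(x)|$ for $j\ne i$.
\end{enumerate}
By (c), $R$ misses the lines through two of the $v_i$. For $|t|<1$ let $G_i^\pm(t)$ be the open halfplane with $v_i$ on its boundary that meets $\Pi$ in $\{\pm s_i>t\}$. Again by (c),
\[ \sigma(G_i^\pm(t))=7-t. \]

Choose a rational point $z\in R$ such that $0<|s_i(z)|<1/2$ for all $i$, and such that $r_0(z)<r_0(x)$ for all $x\in\Pi$ with $m(x)\le|s_0(z)|$. To find one, take a small negative multiple of $v_0$, where $s_0=0$ and $r_0<1=r_0(0)$, and move it slightly. Put
\[ B=\{x\in\Pi\colon |s_i(x)-s_i(z)|\le\rho\text{ for }i=0,\dots,3\}. \]
This is a compact convex neighbourhood of $z$ that shrinks to $z$ as $\rho\to0$. Fix a rational $\rho>0$ so small that the following hold.
\begin{enumerate}
\item[(e)] On $B$ we have $m\le1/2$.
\item[(f)] If $y\in B$, $x\in\Pi$ and $m(x)\le|s_0(z)|+2\rho$, then $r_0(y)\le r_0(x)$.
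\item[(g)] If $|t-s_i(z)|\le2\rho$, then the point $x=\eta tv_i^\perp/2$, at which $s_i=t$, satisfies $|s_j(x)|+\rho<|t|<3/4$ for $j\ne i$.
\end{enumerate}

A measure $\nu$ on $B$ is \emph{admissible} if its images under $s_1,s_2,s_3$ have densities bounded by $1/4$. Then $\nu(B)\le\rho/2$. No condition is placed on the image under $s_0$. Let $\X(\nu)$ be the set of measures on $B$ that have the same images as $\nu$ under all four maps $s_0,\dots,s_3$. Finally, identify $\R^2$ with the span of the first two coordinate vectors of $\R^d$, and put $\sigma^{(d)}=\sigma+7(\delta_{e_3}+\dots+\delta_{e_d})$.

\begin{lemma}\label{L1}
Let $\nu$ be admissible. The regions $D_\alpha(\sigma^{(d)}+\nu)$, $\alpha<7$, have interior points. For a measure $\mu$ on $\R^d$ whose total mass is at most that of $\sigma^{(d)}+\nu$, the following are equivalent:
\begin{enumerate}
\item[(i)] $D(\cdot;\mu)=D(\cdot;\sigma^{(d)}+\nu)$;
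\item[(ii)] $D_\alpha(\mu)=D_\alpha(\sigma^{(d)}+\nu)$ for $0<\alpha<7$;
\item[(iii)] $\mu=\sigma^{(d)}+\nu'$ with $\nu'\in\X(\nu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let first $d=2$. Suppose that $G$ is an open halfplane whose boundary meets $R$, and that $\sigma(G)<8$. By (c) there is an $i$ with $\sigma_j(G)=2$ for $j\ne i$, so $\sigma_i(G)<2$. Thus $G$ contains neither $v_i$ nor all of $S_i$. As $G$ meets $T_i$, it contains an endpoint of $S_i$. It follows that
\begin{equation}\label{light}
G\cap\Pi=\{\pm s_i>t+\kappa r_i\},\qquad \sigma(G)=7-t,
\end{equation}
for some sign, some $|t|<1$ and some $\kappa\ge0$. The sign of $\kappa$ expresses that $v_i\notin G$.

We claim that for $x\in\Pi$ with $m(x)\le3/4$,
\begin{equation}\label{formula}
D(x;\sigma+\nu)=E(x):=\min_{i,\pm}\big[\,7\mp s_i(x)+\nu(\pm s_i\ge\pm s_i(x))\,\big].
\end{equation}
The halfplanes $G_i^\pm(t)$ with $t\uparrow\pm s_i(x)$ show that the depth is at most $E(x)$. Suppose that $x\in G$ and $(\sigma+\nu)(G)<E(x)$. Shrinking $G$, we may assume that $\partial G$ meets $R$. Since $E(x)\le7-m(x)+\rho<8$, the halfplane $G$ has the form \eqref{light}, and $m(x)<t+\rho$. Write $s=\pm s_i$, $r=r_i$ and $t'=t+\kappa r(x)$, so that $t'<s(x)$. With
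\[ W=\{y\in B\colon t'<s(y)\le t+\kappa r(y)\} \]
we have
\[ E(x)\le7-t'+\nu(s>t')\le(\sigma+\nu)(G)-\kappa r(x)+\nu(W). \]
If $i\ne0$, then (b) and admissibility give $\nu(W)\le2\kappa/4\le\kappa r(x)$. If $i=0$, then $W$ is empty. Indeed, $y\in W$ would give $t<|s_0(z)|+\rho$, hence $m(x)<|s_0(z)|+2\rho$. Then $r(y)\le r(x)$ by (f), which contradicts $y\in W$. In both cases $E(x)\le(\sigma+\nu)(G)$. This contradiction proves \eqref{formula}. In particular, the regions with $\alpha<7$ contain neighbourhoods of the origin.

Every other point of the plane lies in an open halfplane of mass at most $7-3/4$: one of the $G_i^\pm(3/4)$, one that cuts off a vertex $v_i$, or one that misses $\Pi$. By \eqref{light} and (e), a halfplane whose boundary meets $B$ has mass at least $7-1/2$. So at these points only halfplanes that contain $B$ or miss $B$ matter, and their masses depend on $\nu$ only through $\nu(B)$. Together with \eqref{formula}, this shows that the depth of $\sigma+\nu$ depends only on the four images of $\nu$. Hence (iii) implies (i), and (i) clearly implies (ii).

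Assume (ii). The depths of $\mu$ and $\sigma+\nu$ then agree wherever the latter is less than $7$. By (P1), $\mu$ is concentrated on $\Pi$. By (a) and (P2), $\mu(\{v_i\})=2$, and in the parameter $t$ of $S_i$,
\[ \min\{\mu([-1,t]),\,\mu([t,1])\}=1-|t|. \]
For $t<0$ the second mass is at least $\mu([0,1])\ge1$, so the first equals $1+t$. The case $t>0$ is symmetric, and the case $t=0$ then excludes an atom at $0$. Thus $\mu=\sigma$ on each $S_i$. Consequently $\nu'=\mu-\sigma$ is a non-negative measure on $\Pi$, of mass at most $\nu(B)$, with no atoms at the $v_i$.

Fix $i$, and suppose that $s_i(z)>0$; the other case is symmetric. Let $|t-s_i(z)|<2\rho$. By (g) and \eqref{formula}, near the point $\eta tv_i^\perp/2$ the depth equals $f(s_i)$, where
\[ f(t)=7-t+\nu(s_i\ge t)<7. \]
As $f$ is strictly decreasing, $G_i^+(t)$ is tangent to $D_{f(t)}(\mu)$. It also contains points of depth arbitrarily close to $f(t+)$. By (P3), $f(t+)\le\mu(G_i^+(t))\le f(t)$. Hence $\nu'(s_i>t)=\nu(s_i>t)$ for all but countably many of these $t$. This common value is $\nu(B)$ below $s_i(z)-\rho$ and $0$ above $s_i(z)+\rho$. So $\nu'$ and $\nu$ have the same image under $s_i$. This holds for all $i$, so $\nu'$ is concentrated on $B$, and (iii) follows.

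For $d>2$ we use induction. If $\mu'$ is a measure on $\R^{d-1}$, then the depth of $\mu'+7\delta_{e_d}$ at $(1-t)y+te_d$, with $y\in\R^{d-1}$ and $0<t<1$, is $\min\{7,D(y;\mu')\}$. It equals $D(y;\mu')$ at $y$, equals $7$ at $e_d$, and vanishes elsewhere. This gives the first assertion and the implication from (iii) to (i). Under (ii), facts (P1) and (P2) show that $\mu(\{e_d\})\ge7$ and that $\mu|_{\R^{d-1}}$ satisfies the hypothesis and (ii) in dimension $d-1$. Therefore $\mu|_{\R^{d-1}}=\sigma^{(d-1)}+\nu'$ with $\nu'\in\X(\nu)$. The bound on the total mass leaves exactly $7\delta_{e_d}$ for the rest of $\mu$.
\end{proof}

By a \emph{system} we mean finitely many conditions on finitely many unknown measurable functions $f_k\colon[0,1]\to[-1,1]$, each of the form
\[ \sum_l q_l\,f_{k_l}(a_l\tau+b_l)\ge-\beta(\tau)\qquad\text{for almost all }\tau\in[0,1]. \]
The sum is finite, the numbers $q_l$, $a_l>0$ and $b_l$ are rational, each map $\tau\mapsto a_l\tau+b_l$ sends $[0,1]$ into itself, and $\beta\ge0$ is bounded and measurable. Functions that agree almost everywhere are identified. The system is \emph{homogeneous} if every $\beta$ is zero. An equation counts as two conditions. A condition can be imposed on a given Borel set only, by making $\beta$ large outside that set. We shall use that the equations
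\begin{equation}\label{const}
f(\tau)=f(\tau/2)=f((1+\tau)/2)
\end{equation}
force $f$ to be constant, because they give it the same average over all dyadic intervals.

\begin{lemma}\label{L2}
For every system there are an admissible measure $\nu$ and an affine bijection from the set of solutions onto $\X(\nu)$. The bijection is continuous from $L^1$ to total variation. If the system is homogeneous, then $\nu$ is a finite sum of measures on rational segments, with densities bounded away from zero and infinity, and the segments can be computed from the system.
\end{lemma}

\begin{proof}
\emph{A normal form.} Extend each $f_k$ to $[0,2]$. Require it to be constant on $[1,2]$, using a translate of \eqref{const}, and to have integral zero over $[0,2]$. The extension exists, is unique, and is bounded by $1$. Put $c_k=f_k\,d\tau$ on $[0,2]$, and let $\lambda$ be the Lebesgue measure on $[0,2]$. Then
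\begin{equation}\label{box}
|c_k|\le\lambda,\qquad c_k(\R)=0.
\end{equation}
The measure $f_k(a\tau+b)\,d\tau$ is $1/a$ times the image of $c_k$ under $\tau\mapsto(\tau-b)/a$. Extend each condition to all $\tau\in\R$ by making $\beta$ a large integer on a sufficiently large bounded set outside $[0,1]$. After clearing denominators and repeating terms, the $j$th condition reads
\begin{equation}\label{normal}
\sum_{o\in O_j}\varepsilon_o\,(\ell_o)_\#c_{k(o)}\ge-\beta_j(\tau)\,d\tau,\qquad \ell_o(\tau)=\frac{\tau-b_o}{a_o}.
\end{equation}
Here $O_j$ is a finite set of \emph{terms}, $\varepsilon_o=\pm1$, and $\#$ denotes the image measure. The function $\beta_j\ge0$ is bounded and has bounded support. In the homogeneous case it is a rational step function. Under \eqref{box}, a condition $c_k-c_{k'}\ge0$ forces $c_k=c_{k'}$. Replacing each unknown by a chain of copies, we may thus assume that it occurs in at most three terms.

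\emph{Boxes.} No three of the $v_i$ are collinear. Choose rational homogeneous coordinates in which $v_1,v_2,v_3$ are the coordinate vectors of $\R^3$ and $v_0=[\one]$, where $\one=(1,1,1)$. On $B$, the maps $s_0,\dots,s_3$ are one-to-one functions of
\[ \pi_0[w]=\frac{w_1-w_3}{w_2-w_3},\quad \pi_1[w]=\frac{w_2}{w_3},\quad \pi_2[w]=\frac{w_3}{w_1},\quad \pi_3[w]=\frac{w_1}{w_2}, \]
respectively. Let $\Omega\subset\R^3$ be an open convex cone representing the interior of $B$, and let $\hat z\in\Omega$ represent $z$. On $\Omega$ the three coordinates are non-zero and distinct.

The \emph{box} from $w$ to $w'$ has eight vertices $w^I$, $I\subset\{1,2,3\}$. The vertex $w^I$ takes its coordinates with index in $I$ from $w'$ and the others from $w$. Its \emph{sign} is $(-1)^{|I|}$. The six vertices other than $w$ and $w'$ are called \emph{mixed}. For a box $e$, a small $\delta>0$ and a signed measure $c$ on $\R$, put
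\[ \mu_e(c)=\sum_I(-1)^{|I|}\big(\tau\mapsto[w^I+\delta\tau\one]\big)_\#c. \]
For $i=1,2,3$ the image of $\mu_e(c)$ under $\pi_i$ is zero, because $\pi_i$ ignores the $i$th coordinate. Its image under $\pi_0$ is zero if $c(\R)=0$.

\emph{The configuration.} We choose the following vectors, called \emph{nodes}: two vectors $h_k,h_k'$ for each unknown, a vector $t_j$ for each condition, and vectors $y_{o,1},\dots,y_{o,N}$ for each term. The box from $h_k$ to $h_k'$ is the $k$th \emph{hub}. To each term $o\in O_j$ assign a vertex $y_{o,0}$ of sign $\varepsilon_o$ of the hub $k(o)$, using different vertices for different terms, and put $y_{o,N+1}=a_ot_j$. The boxes from $y_{o,l}$ to $y_{o,l+1}$, $0\le l\le N$, are called \emph{links}. Take $N$ large, the nodes $h_k,h_k',t_j$ near $\hat z$, and $y_{o,l}$ near $a_o^{l/(N+1)}\hat z$. Then all vertices of all boxes lie in $\Omega$, and this remains so on an open set of choices of the nodes.

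Each coordinate of a vertex is a fixed positive multiple of the corresponding coordinate of a node. The resulting triple of nodes is the \emph{type} of the vertex. Vertices of the same type represent the same point of $B$, which we call a \emph{site}. For a generic choice of the nodes:
\begin{enumerate}
\item[(G1)] sites of different types have different values of $\pi_0$;
\item[(G2)] if two sites have the same value of $\pi_i$, $i\in\{1,2,3\}$, then their types agree in the two positions other than $i$;
\item[(G3)] if $x\in B$, and for each $i=0,\dots,3$ some site has the same value of $\pi_i$ as $x$, then $x$ is a site.
\end{enumerate}
To see this, regard the coordinates of the nodes as indeterminates. The value of $\pi_0$ at a site is a rational function that depends on precisely the three indeterminates named by the type. The value of $\pi_i$, $i\ne0$, depends on precisely the two in the positions other than $i$. This gives (G1) and (G2). In (G3), fix the four sites. The condition on $\pi_0$ gives $x=[w+\tau\one]$ for a vertex $w$. For $i=1,2,3$ the condition on $\pi_i$ determines $\tau$ as a rational function $\tau_i$. This function is homogeneous of degree one and does not involve the $i$th coordinate of any node. If $\tau_1,\tau_2,\tau_3$ are not all the same function, then generically there is no such $x$. If they are, that function involves no indeterminate at all. By homogeneity it is zero, and $x=[w]$.

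Fix rational nodes satisfying (G1)--(G3). The sites $[t_j]$ are called \emph{terminals}, the sites $[y_{o,l}]$ with $0\le l\le N$ are \emph{junctions}, and all others are \emph{free}. A junction belongs to exactly two boxes, and a free site to exactly one. Every box has free vertices of both signs.

\emph{The measure $\nu$.} Keep the sites fixed, but in the last link of each term $o\in O_j$ replace the corner $a_ot_j$ by $a_ot_j-\delta b_o\one$. This moves the vertices by $O(\delta)$. For a site $u$ put $\gamma_u(\tau)=[w_u+\delta\tau\one]$, where $w_u=t_j$ if $u$ is the terminal $[t_j]$, and $w_u$ is the corresponding vertex otherwise. So $\gamma_u$ parametrizes a line $L_u$ through $v_0$. Note that
\begin{equation}\label{end}
[a_ot_j-\delta b_o\one+\delta\tau\one]=\gamma_{[t_j]}(\ell_o(\tau)).
\end{equation}
Define
\[ \nu=\sum_{u\text{ free}}(\gamma_u)_\#\lambda+\sum_j(\gamma_{[t_j]})_\#(\beta_j\,d\tau). \]

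We specify $\delta$. Choose neighbourhoods $V_u\subset B$ of the sites such that $\pi_i(V_u)$ and $\pi_i(V_{u'})$ are disjoint whenever $\pi_i(u)\ne\pi_i(u')$. There is $\theta>0$ such that, for all small $\delta$ and all $|\tau|\le\theta$, we have $[w+\tau\one]\in V_u$ whenever $w$ is $w_u$ or a vertex belonging to $u$. Put $J=[-\theta/\delta,\theta/\delta]$. Every member of $\X(\nu)$ is concentrated on
\[ Z=\{x\in B\colon\pi_i(x)\in\pi_i(\supp\nu)\text{ for }i=0,\dots,3\}. \]
As $\delta\to0$, the support of $\nu$ shrinks to the sites. By (G3) and compactness, so does $Z$. By (G1) and the condition on $\pi_0$, the part of $Z$ in $V_u$ lies on $L_u$. We may therefore fix a rational $\delta$ such that $Z\subset\bigcup_u\gamma_u(J)$, and such that $J$ contains $[0,2]$ and the supports of the $\beta_j$.

\emph{The set $\X(\nu)$.} Let $\nu'\in\X(\nu)$. Choose a free vertex in each box $e$. There is a unique signed measure $c_e$ on $J$ such that $\mu_e(c_e)$ equals $\nu'-\nu$ in the neighbourhood of that site. Put
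\[ \xi=\nu'-\nu-\sum_e\mu_e(c_e). \]
This measure is carried by the sets $V_u\cap L_u$. It has zero images under $\pi_1,\pi_2,\pi_3$, and it vanishes at the chosen sites, that is, on their neighbourhoods $V_u$. Each of $\pi_1,\pi_2,\pi_3$ is one-to-one on $V_u\cap L_u$. Hence, if $\xi$ vanishes at all but one of the sites with a given value of $\pi_i$, $i\ne0$, then it vanishes at that one too.

The mixed vertices of a link form a cycle of length six. Two neighbours in this cycle share one coordinate from each of the two corners of the link. At least one of these corners is a node $y_{o,l}$ with $1\le l\le N$. That node occurs in just one other box, where it is combined with different nodes. By (G2), the two neighbours are the only sites with their common value of $\pi_i$. So $\xi$ vanishes at all mixed vertices of all links. Among the remaining sites, each terminal and each $[y_{o,l}]$ with $l\ge1$ is alone with its value of $\pi_1$, so $\xi$ vanishes there as well. Finally, two of the remaining sites share a value of $\pi_i$ only if they are the ends of an edge of a hub. Thus $\xi$ vanishes on every hub, and
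\begin{equation}\label{rep}
\nu'=\nu+\sum_e\mu_e(c_e).
\end{equation}

At the free sites, non-negativity of $\nu'$ gives $|c_e|\le\lambda$, and the image under $\pi_0$ gives $c_e(\R)=0$. For a junction $u$ we have $\nu(L_u)=0$, hence $\nu'(L_u)=0$, so the contributions of its two boxes cancel. If $c_k$ denotes the measure of the $k$th hub, it follows that $c_e=-\varepsilon_oc_{k(o)}$ for every link $e$ of the term $o$. The last corner of the last link has sign $-1$. By \eqref{end}, non-negativity of $\nu'$ at the terminal $[t_j]$ is therefore exactly \eqref{normal}. Conversely, every solution of \eqref{box} and \eqref{normal} defines in this way a member \eqref{rep} of $\X(\nu)$. This is the required bijection.

For $i\ne0$ the function $s_i\circ\gamma_u$ is non-constant and fractional linear, with no pole in $J$. So the images of $\nu$ under $s_1,s_2,s_3$ have bounded densities, and a small multiple of $\nu$ is admissible. In the homogeneous case all the data are rational. The requirements on the nodes, on the $V_u$ (which may be rational discs), and on $\theta$ and $\delta$ are then first-order statements about real numbers. They are decidable \citep{Tarski1951}, so suitable rational choices can be found by search.
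\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
We construct a homogeneous system that has only the zero solution if and only if $W_p$ is infinite. Polynomials are generated by products of matrices, as is usual for weighted automata \citep{SS1978}. Let $Y(n)$ be the vector of all monomials in $n=(n_1,\dots,n_M)$ of degree at most $2\deg p+1$. There are integer matrices $A_j$ and integer vectors $\zeta_1,\zeta_2$ such that
\[ Y(n+e_j)=A_jY(n),\qquad \zeta_1\tr Y(n)=1+n_1p(n)^2,\qquad \zeta_2\tr Y(n)=n_1. \]
Take a rational $\vartheta>0$ such that no matrix $\vartheta A_j$ increases the maximum norm. The unknowns are scalar functions $f_1,f_2,g,h$ and the components of two vector functions $F_1,F_2$. We require \eqref{const} for $f_1$ and $f_2$, so that these are constants. For $i=1,2$ and $j=1,\dots,M$ we further require
\begin{gather}
F_i\Big(\frac{\tau}{M+1}\Big)=f_i(\tau)Y(0),\qquad F_i\Big(\frac{\tau+j}{M+1}\Big)=\vartheta A_jF_i(\tau),\label{s1}\\
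\zeta_1\tr F_1(\tau)-\zeta_2\tr F_2(\tau)\ge0,\label{s2}\\
h(\tau)\ge0,\qquad h((1+\tau)/2)=f_2(\tau),\qquad h(\tau/2)\le4h(\tau),\label{s3}\\
g((1+\tau)/2)=f_1(\tau),\qquad g(\tau/2)\ge2g(\tau)-h(\tau).\label{s4}
\end{gather}
Almost every $\tau$ has a digit $0$ in base $M+1$. Let $n_j$ be the number of digits $j$ before the first $0$. The unique solution of \eqref{s1} is
\[ F_i(\tau)=f_i\,\vartheta^{n_1+\dots+n_M}Y(n), \]
and its components are bounded by $|f_i|$. Every $n\in\N^M$ occurs on a set of positive measure. So \eqref{s2} says that
\begin{equation}\label{poly}
f_1\,(1+n_1p(n)^2)\ge f_2\,n_1\qquad\text{for all }n\in\N^M.
\end{equation}
Taking $n=0$ gives $f_1\ge0$, and \eqref{s3} gives $f_2\ge0$. Put $J_l=(2^{-l-1},2^{-l}]$.

Suppose that $W_p$ is infinite. Then \eqref{poly} gives $f_1\ge kf_2$ for arbitrarily large $k$, so $f_2=0$. By \eqref{s3}, $h=0$ on each $J_l$. By \eqref{s4}, $g\ge0$ and $g(2^{-l}\tau)\ge2^lg(\tau)$ for all $l$. As $g$ is bounded, $g=0$. Hence $f_1=0$, and the whole solution is zero.

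Suppose that $W_p\subset[0,2^{N-1}]$ for some $N\ge1$. The constants $f_1=2^{-N-1}$ and $f_2=4^{-N}$ satisfy \eqref{poly}. Put $g=2^lf_1$ and $h=4^lf_2$ on $J_l$ for $l\le N$, and $g=h=0$ elsewhere. Since $2g-h=0$ on $J_N$, conditions \eqref{s3} and \eqref{s4} hold, and we have a non-zero solution.

Lemma~\ref{L2} now gives $\nu$ such that $\X(\nu)=\{\nu\}$ if and only if $W_p$ is infinite. Let $\tilde\nu$ be the sum of the uniform distributions on the segments of $\nu$, multiplied by a positive rational number that makes it admissible. Such a number can be computed. There is $\epsilon>0$ with $\tilde\nu\ge\epsilon\nu$ and $\nu\ge\epsilon\tilde\nu$. If $\nu+\xi\in\X(\nu)$, then $\tilde\nu+\epsilon\xi\in\X(\tilde\nu)$, and likewise with $\nu$ and $\tilde\nu$ interchanged. So $\X(\tilde\nu)$ is a singleton exactly when $\X(\nu)$ is. By Lemma~\ref{L1}, the normalization $P$ of $\sigma^{(d)}+\tilde\nu$ has the required property.
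\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Fix a point of $C$. Let $\mathcal A$ be a countable $\Q$-vector space of continuous affine functions on $C$ that vanish at this point and separate the points of $C$. List its members with $\max_C|\varphi|\le1/3$ as $\varphi_0,\varphi_1,\dots$, with repetitions allowed. The sequences $(\varphi_l(x))_l$, $x\in C$, are exactly the real sequences $(y_l)$ such that
\[ y_l\ge\min_C\varphi_l\text{ for all }l,\qquad y_l+y_{l'}=y_{l''}\text{ whenever }\varphi_l+\varphi_{l'}=\varphi_{l''}. \]
Indeed, such a sequence extends to a $\Q$-linear functional $y$ on $\mathcal A$ with $y(\varphi)\ge\min_C\varphi$. A point outside a compact convex subset of $\R^n$ is separated from it by a rational linear form. So any finitely many $y_l$ are matched by a point of $C$, and compactness completes the argument. Thus $C$ is affinely homeomorphic to a subset of $[-1/3,1/3]^\N$ that is defined in $\R^\N$ by countably many inequalities
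\[ \sum_lq_{jl}y_l\ge-b_j,\qquad j\in\N, \]
with integers $q_{jl}$, $\sum_l|q_{jl}|\le3$ and $0\le b_j\le1/3$.

We express these inequalities by a system with two unknowns $f$ and $g$. Let again $J_l=(2^{-l-1},2^{-l}]$. Require $f(3\tau/4)=f(\tau)$ and $f(4\tau/5)=f(\tau)$, each whenever its two arguments lie in the same $J_l$. In the variable $\log\tau$, the interval $J_l$ has length $\log2>\log(4/3)+\log(5/4)$. On each subinterval of length $\log(4/3)+\log(5/4)$, our equations make $f$ invariant under the rotation by $\log(4/3)$. This rotation is irrational, hence ergodic. So the equations say exactly that $f$ equals a constant $y_l$ on each $J_l$.

Split $J_0$ into intervals $E_j$, $j\in\N$, of positive length. On $2^{-l}E_j$ require $g(\tau)=0$ if $q_{jl'}=0$ for all $l'\ge l$, and
\[ g(\tau)=q_{jl}f(\tau)+g(\tau/2) \]
otherwise. The $q_{jl}$ take finitely many values, so these are finitely many equations, each imposed on a Borel set. They say that $g=\sum_{l'\ge l}q_{jl'}y_{l'}$ on $2^{-l}E_j$. Finally, require $g\ge-\beta$, where $\beta=b_j$ on $E_j$ and $\beta=1$ outside $J_0$. For sequences that come from $C$, the bounds $|f|,|g|\le1$ hold automatically.

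We obtain an affine bijection from $C$ onto the set of solutions. It is continuous into $L^1$ by bounded convergence. Take $\nu$ from Lemma~\ref{L2}, and let $P$ be the normalization of $\sigma^{(d)}+\nu$. By the two lemmas there is a continuous affine bijection from $C$ onto the set of distributions with the same depth as $P$. It is a homeomorphism because $C$ is compact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
We first show that
\begin{equation}\label{linear}
\F(P)=\{Q\colon Q(G)\le c\text{ for all bounds }(G,c)\}.
\end{equation}
The bounds of the second kind say that every closed halfspace meeting $D_\alpha(P)$ has $Q$-mass at least $\alpha$. That is, they say that $D_\alpha(P)\subset D_\alpha(Q)$ for all $\alpha<\alpha_P$. By (P3), members of $\F(P)$ satisfy the bounds of the first kind. Conversely, these bounds imply $D_\alpha(Q)\subset D_\alpha(P)$. Indeed, a point outside $D_\alpha(P)$ lies outside $D_\beta(P)$ for some $\beta<\alpha$, hence in a halfspace tangent to $D_\beta(P)$, so its $Q$-depth is at most $\beta$. This proves \eqref{linear}.

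Each inequality in \eqref{linear} defines a closed convex set of distributions. The normals of the halfspaces tangent to $D_\alpha(P)$ positively span $\R^d$, and by Steinitz's theorem at most $2d$ of them already do. The corresponding bounds give mass at most $2d\alpha$ to the complement of a polytope. So $\F(P)$ is tight, and hence compact.

Clearly $Q(F)\le U(F)$ for $Q\in\F(P)$. The space of distributions is second countable, so a sequence of bounds $(G_i,c_i)$ suffices in \eqref{linear}. We include in it the bounds just used, for a sequence of levels $\alpha\to0$. The sets $F,G_1,\dots,G_n$ divide $\R^d$ into finitely many cells. Maximizing the mass of $F$ subject to the first $n$ bounds is thus a finite linear program, which is feasible because of $P$. By linear programming duality, there is a distribution $Q_n$ that satisfies these bounds and has $Q_n(F)\ge U(F)$. The sequence $Q_n$ is tight. Any limit point $Q$ lies in $\F(P)$ and has $Q(F)\ge U(F)$. This proves (i).

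If $\F(P)=\{P\}$, then $U=P$ on closed sets, and the condition in (ii) holds. Conversely, the condition gives $Q(H)+Q'(H')\le1$ for all $Q,Q'\in\F(P)$. Letting $H'$ increase to the complement of $H$ yields $Q(H)\le Q'(H)$. By symmetry and the Cram\'er--Wold theorem, $Q=Q'$. This proves (ii).

For the last assertion let $\varrho$ be the Prokhorov metric. Let $\mathcal U_\epsilon$ be the set of non-degenerate $P$ such that $\varrho(P,Q)<\epsilon$ for all $Q\in\F(P)$. By Baire's theorem it suffices to show that each $\mathcal U_\epsilon$ is open and dense.

If $\mu_n\to\mu$ weakly, then
\begin{equation}\label{limit}
\begin{aligned}
\limsup D(x;\mu_n)&\le D(x;\mu)&&\text{for all }x,\\
\liminf D(x;\mu_n)&\ge\alpha&&\text{for }x\text{ interior to }D_\alpha(\mu).
\end{aligned}
\end{equation}
The first line is the portmanteau theorem for closed halfspaces. For the second, take closed halfspaces $H_n$ with $x$ on the boundary, and pass to a subsequence along which their normals converge. The interior $G$ of the limit halfspace meets $D_\alpha(\mu)$. Every compact subset of $G$ eventually lies in $H_n$, so $\liminf\mu_n(H_n)\ge\mu(G)\ge\alpha$.

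Let $P_n\to P$ with $P$ non-degenerate. By \eqref{limit} and convexity of the regions, $P_n$ is eventually non-degenerate and $\liminf\alpha_{P_n}\ge\alpha_P$. Let $Q_n\in\F(P_n)$. For fixed $\alpha<\alpha_P$ and large $n$, the regions $D_\alpha(Q_n)=D_\alpha(P_n)$ lie in the interior of a fixed cube, since the sequence $P_n$ is tight. By (P1), $Q_n$ gives mass at most $2d(d+1)\alpha$ to the complement of that cube. So the sequence $Q_n$ is tight. Let $Q$ be a limit point. The depths of $P_n$ and $Q_n$ agree after truncation at $\alpha_{P_n}$. By \eqref{limit}, for $\alpha<\alpha_P$ each of the regions $D_\alpha(P)$, $D_\alpha(Q)$ contains the interior of the other. Hence $Q\in\F(P)$. It follows that $\mathcal U_\epsilon$ is open.

For density we use a peeling argument in the spirit of \citet{SR1999} and \citet{LN2021}. Let $P$ be non-degenerate with finite support, and let $Q\in\F(P)$. We claim that $\xi=Q-P$ vanishes outside $D_{\alpha_P}(P)$. If not, then the depth of $P$, which takes finitely many values, has a minimum $\alpha<\alpha_P$ on $\supp\xi$, attained at a point $x$. For all $\beta$ slightly above $\alpha$, the region $D_\beta(P)$ is one and the same convex body, and it does not contain $x$. Let $G\ni x$ be tangent to it. By (P3), $P(G)\le\alpha$ and $Q(G)\le\alpha$.

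Every $y\in G\cap\supp\xi$ therefore has depth $\alpha$ for both measures. So the closed halfspace $H_y\subset G$ with $y$ on its boundary has mass $\alpha$, and the open slab $G\setminus H_y$ has mass zero, for both measures. Consequently all such $y$ lie on the hyperplane $\partial H_x$. Tilting $H_x$ about $x$ removes, in the limit, an open half of $\partial H_x$, and it cannot bring the mass below $\alpha$. Thus neither measure charges $\partial H_x\setminus\{x\}$. Hence $\xi|_G$ is a multiple of $\delta_x$. As $\xi(G)=0$, it is zero, which contradicts $x\in\supp\xi$. The claim follows, and gives $\varrho(P,Q)\le P(D_{\alpha_P}(P))$.

Now let $P_0$ have a positive density; such distributions are dense. The region $K=D_{\alpha_{P_0}}(P_0)$ has no interior. Otherwise some interior point would have depth exactly $\alpha_{P_0}$, and a slight shift of its minimizing halfspace would give a lighter halfspace that still meets $K$. So $P_0(K)=0$. Take empirical measures $P_n$ of $P_0$ that converge to $P_0$ uniformly on halfspaces. Their depths converge uniformly, and $\liminf\alpha_{P_n}\ge\alpha_{P_0}$. For each $\alpha<\alpha_{P_0}$ we thus eventually have $D_{\alpha_{P_n}}(P_n)\subset D_\alpha(P_0)$. Therefore
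\[ \limsup_nP_n\big(D_{\alpha_{P_n}}(P_n)\big)\le\inf_{\alpha<\alpha_{P_0}}P_0(D_\alpha(P_0))=P_0(K)=0, \]
and $P_n\in\mathcal U_\epsilon$ for large $n$.
\end{proof}

The criterion of Theorem~\ref{T3} has the simplest possible logical form. By the Cram\'er--Wold argument, $\F(P)=\{P\}$ exactly when, for every rational closed halfspace $H$ and every rational $\epsilon>0$, some finite number $n$ of bounds witnesses $U(H)<P(H)+\epsilon$. For elementary $P$ the depth is semialgebraic, so for given $H$, $\epsilon$ and $n$ this is decidable by Tarski's theorem. Together with Theorem~\ref{T1}, this shows that determination by contours is a $\Pi^0_2$-complete property of non-degenerate elementary distributions. Theorems~\ref{T2} and~\ref{T3} likewise show that, for $d\ge2$, the sets $\F(P)$ are exactly the non-empty metrizable compact convex sets, up to affine homeomorphism.

Two questions remain. First, our criterion ignores the values of the depth in the innermost region, so it is sufficient but not necessary for $P$ to be characterized. For instance, three non-collinear atoms in the plane with masses $1/4$, $1/4$, $1/2$ form a characterized distribution whose contours do not change when the masses are permuted. We do not know whether the characterized distributions form a Borel set. Second, the distributions in Theorem~\ref{T1} are singular. It would be interesting to know whether the problem becomes decidable for semialgebraic densities.

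\end{document}
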